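\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\bz}{bz}

\title[Regular tuples of partitions]{On regular orbits of the symmetric group acting on tuples of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a positive integer $n$ and divisors $b_1,\ldots,b_k$ of $n$, we determine when a set of cardinality $n$ has partitions into $b_1,\ldots,b_k$ equal parts whose common stabilizer in the symmetric group is the identity. This classifies the regular tuples of imprimitive maximal subgroups of the symmetric group, in every degree. The case $b_1=\cdots=b_k$ is the base size theorem of Morris and Spiga.
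\end{abstract}

\maketitle

\section{Introduction}

A tuple $(H_1,\ldots,H_k)$ of subgroups of a finite group $K$ is \df{regular} if $K$ has a regular orbit on $K/H_1\times\cdots\times K/H_k$, that is, if some conjugates of $H_1,\ldots,H_k$ intersect in the identity. The least $k$ for which the constant $k$-tuple $(H,\ldots,H)$ is regular is the \df{base size} of $K$ acting on $K/H$.

The base sizes of all primitive actions of $\sym n$ are known. Primitive point stabilizers are treated in~\cite{BGS} and intransitive ones in~\cite{dVRD,MeS}. The remaining action is on partitions into $b$ parts of cardinality $a$. Following the work in~\cite{BCN,BGL,James}, its base size $\bz(a,b)$ was found for all $a$ and $b$ by Morris and Spiga~\cite[Theorem~1.1]{MS}.

Anagnostopoulou-Merkouri and Burness~\cite{AB} began the systematic study of tuples that need not be constant. They proved that every $(n-1)$-tuple of core-free subgroups of $\sym n$ is regular and that, for $n\ge13$, so is every pair of core-free primitive subgroups. Recently, Burness and Wang~\cite{BW} determined the non-regular tuples of maximal subgroups in the Aschbacher class $\mathcal S$ of a classical group. In this paper we solve the corresponding problem for the imprimitive maximal subgroups $\sym{n/b_i}\,\mathrm{wr}\,\sym{b_i}$ of $\sym n$. In other words, we remove from the theorem of Morris and Spiga the hypothesis that all the partitions have the same number of parts.

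A \df{type} is a sequence $\tau=(n;b_1,\ldots,b_k)$, where $k\ge1$ and $b_1\ge\cdots\ge b_k\ge2$ are divisors of $n$. It is \df{regular} if a set of cardinality $n$ has partitions $\Sigma_1,\ldots,\Sigma_k$, with $\Sigma_i$ consisting of $b_i$ parts of equal cardinality, such that only the identity fixes every $\Sigma_i$. Throughout,
$$b:=b_1,\qquad a:=n/b_1,\qquad m:=b_2\cdots b_k.$$
(So $m=1$ when $k=1$, and $\binom ma=0$ when $a>m$.) We say that $\tau$ is \df{reduced} if
$$2\le a\le \frac m2\qquad\text{and}\qquad b\le\frac12\binom ma.$$

\begin{thm}\label{thm:main}
Let $\tau=(n;b_1,\ldots,b_k)$ be a type.
\begin{enumerate}
\item\label{m1} When $b\ge\binom ma$, the type $\tau$ is not regular.
\item\label{m2} When $b<\binom ma$ and $\tau$ is not reduced, $\tau$ is regular if and only if $\tau'$ is regular, where
$$\tau':=\begin{cases}
(n;b_2,\ldots,b_k)&\text{if }a=1,\\
(bm-n;b,b_2,\ldots,b_k)&\text{if }a>m/2,\\
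\left(a\binom ma-n;\binom ma-b,b_2,\ldots,b_k\right)&\text{otherwise.}
\end{cases}$$
In the last case the divisors are reordered, and a divisor equal to $1$ is deleted.
\item\label{m3} When $\tau$ is reduced and $k\ge3$, it is regular if and only if it is not one of
$$(4;2,\ldots,2),\quad(6;3,2,2),\quad(6;3,3,2),\quad(6;3,3,3),\quad(8;2,2,2,2).$$
\item\label{m4} When $\tau$ is reduced and $k=2$, it is regular if and only if it is not one of
$$(2b;b,b),\quad(18;6,6),\quad(21;7,7),\quad(24;8,6),\quad(24;12,8),\quad(30;10,6),\quad(30;15,10),\quad(36;18,9).$$
\end{enumerate}
\end{thm}

Passing from $\tau$ to $\tau'$ lowers $n+k$, so the theorem decides every type. Usually two steps are enough, and we get the following immediate consequence.

\begin{cor}\label{cor:main}
Suppose that $2\le a\le m-2$ and $b\le\binom ma-b_2$. Set $a':=\min\{a,m-a\}$ and $b':=\min\{b,\binom ma-b\}$. Then $\tau$ is regular if and only if $(a'b';b',b_2,\ldots,b_k)$ is not listed in Theorem~$\ref{thm:main}$.
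\end{cor}

In general the number of steps is unbounded, and one exception can generate infinitely many others. For instance, $(24;8,6)$ is obtained from $(256;64,8)$, which is obtained from $(32N;N,64)$ with $N=\binom{64}{32}-8$, and so on.

When $k=2$, the type $\tau$ is regular exactly when there is a regular $a$-uniform hypergraph with $m$ vertices, $b$ edges and no non-identity automorphism. Thus Theorem~\ref{thm:main} also determines all parameters of asymmetric regular uniform hypergraphs. The case $b=m$ is due to James~\cite{James}. Asymmetric regular graphs are a classical subject~\cite{BI,Frucht}, and their duals appear in~\cite{BoW}.

Partitions with trivial common stabilizer in $\sym n$ also have trivial common stabilizer in $\alt n$. The converse fails, and we do not classify the further tuples that are regular for $\alt n$.

\subsection{Notation}
When $k\ge2$, we let
$$v:=b_2,\qquad\Delta_i:=\Z/b_i\Z,\qquad X:=\Delta_2\times\cdots\times\Delta_k,\qquad G:=\sym{\Delta_2}\times\cdots\times\sym{\Delta_k}.$$
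So $|X|=m$. A \df{family} is a set of $a$-subsets of $X$, and its \df{content} is the union of its members, counted with multiplicity. A family is \df{balanced} if, for each $i$, all elements of $\Delta_i$ occur equally often as the $\Delta_i$-coordinate in its content. It is \df{rigid} if its stabilizer in $G$ is the identity. We write $[x,y]$ for $\{x,x+1,\ldots,y\}$ and also for the image of this set in a cyclic group. In words and lists, exponents denote repetition.

\subsection{Structure of the paper}
Section~\ref{sec:prelims} translates the problem into one about families and records the results that we quote. Section~\ref{sec:red} proves parts~\eqref{m1} and~\eqref{m2} of Theorem~\ref{thm:main} and shows that the listed types are not regular. Section~\ref{sec:con} contains two constructions, which are used in Section~\ref{sec:k3} to prove part~\eqref{m3}. Part~\eqref{m4} is proved in Section~\ref{sec:k2}. Apart from the quoted results, nothing depends on a computer.

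\section{Preliminaries}\label{sec:prelims}

In~\cite[Section~2]{MS}, a tuple of partitions is viewed as a subset of a Cartesian product. We use the same idea, but we give $\Sigma_1$ a special role. In the next lemma $b_1$ need not be the largest of the $b_i$, and it may equal $1$.

\begin{lem}\label{lem:family}
Let $k\ge2$. Then $(n;b_1,\ldots,b_k)$ is regular if and only if there is a rigid balanced family of cardinality $b_1$.
\end{lem}

\begin{proof}
Given a balanced family $F$ of cardinality $b_1$, let $\Omega_F:=\{(S,x):x\in S\in F\}$. The entry $S$ and the $k-1$ coordinates of $x$ define partitions of $\Omega_F$ into $b_1,\ldots,b_k$ equal parts. A permutation fixing these partitions induces some $\pi\in G$ and has the form $(S,x)\mapsto(S^\pi,x^\pi)$. So their common stabilizer is isomorphic to the stabilizer of $F$ in $G$.

Conversely, suppose that partitions $\Sigma_1,\ldots,\Sigma_k$ of $\Omega$ witness regularity. Numbering the parts of $\Sigma_2,\ldots,\Sigma_k$ gives a map $\Omega\to X$. It is injective on each part of $\Sigma_1$, as otherwise a transposition would fix every $\Sigma_i$. Distinct parts of $\Sigma_1$ have distinct images, as otherwise we could interchange them. These images form a balanced family $F$, and $\Omega$ is identified with $\Omega_F$.
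\end{proof}

We rely on the following cases of the theorem of Morris and Spiga. The last of them goes back to~\cite{James,BGL}.

\begin{thm}[{\cite[Theorem~1.1]{MS}}]\label{thm:MS}
The following hold.
\begin{enumerate}
\item $\bz(2,3)=4$, and $\bz(2,b)=3$ for $b\ge4$.
\item $\bz(4,2)=5$, and $\bz(a,2)=\lceil\log_2(a+3)\rceil+1$ for $a=3$ and for $a\ge5$.
\item If $a\ge3$ and $b\ge2a$, then $\bz(a,b)=2$, except that $\bz(3,6)=\bz(3,7)=3$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:graphs}
We also need some standard facts on graphs. No cubic graph on $8$ or $10$ vertices and no $4$-regular graph on $9$ vertices is asymmetric (see~\cite{BI} and the tables in~\cite{RW}). The Frucht graph~\cite{Frucht} is an asymmetric cubic graph on $12$ vertices. For even $w\ge8$, the M\"obius ladder on $\Z/w\Z$ consists of the cycle with edges $\{x,x+1\}$ and the chords $\{x,x+w/2\}$. It has no triangles. Its automorphisms preserve the cycle, because the chords are the only edges lying in two $4$-cycles.
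\end{rem}

\section{Reductions and exceptions}\label{sec:red}

There are two ways of taking complements. The first is used in~\cite[Lemma~5.1]{MS}. The second is used by Fisher and Isaak~\cite{FI} for bipartite graphs with no condition on the degrees, and it resembles the castling transform of~\cite{SK}.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ parts~\eqref{m1} and~\eqref{m2}]
No type with $k=1$ is regular, so let $k\ge2$. A family has at most $\binom ma$ members, and the family of all $a$-subsets is not rigid. Hence~\eqref{m1} follows from Lemma~\ref{lem:family}.

If $a=1$, then every permutation fixes $\Sigma_1$, and we may omit it. If $a<m$ and $F$ is a non-empty family not containing all $a$-subsets, then each of $\{X\setminus S:S\in F\}$ and $\binom Xa\setminus F$ is rigid and balanced exactly when $F$ is. Lemma~\ref{lem:family} now gives the other two cases of~\eqref{m2}.
\end{proof}

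\begin{lem}\label{lem:exceptions}
The types listed in Theorem~$\ref{thm:main}$ are not regular.
\end{lem}

\begin{proof}
The Klein $4$-group excludes $(4;2,\ldots,2)$, and Theorem~\ref{thm:MS} excludes the other listed types with $b_1=\cdots=b_k$. Lemma~\ref{lem:family} and Remark~\ref{rem:graphs} exclude $(24;12,8)$, $(30;15,10)$ and $(36;18,9)$.

For $(6;3,2,2)$, a balanced family is a graph on $(\Z/2\Z)^2$ with three edges, in which $x$ and $x+(1,1)$ always have the same degree. So it is a path, and adding $(1,1)$ reverses it.

For $(6;3,3,2)$, an outer automorphism of $\sym6$ turns the three stabilizers into those of two $2$-subsets and of a partition into two halves. If the $2$-subsets meet, then two of the points outside their union lie in the same half, and we transpose them. Otherwise the $2$-subsets are $\{1,2\}$ and $\{3,4\}$, say, and one of $(1\,2)$, $(3\,4)$, $(5\,6)$, $(1\,2)(3\,4)(5\,6)$ fixes the partition.

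For $(24;8,6)$ and $(30;10,6)$, let $F$ be a balanced family of $3$-subsets of a $6$-set $X$. Let $U$ be the set of members of $F$ whose complement is not in $F$; it is balanced. Fix $\infty\in X$. Colour an edge $xy$ of the complete graph on $X\setminus\{\infty\}$ red if $\{\infty,x,y\}\in U$, and blue if its complement is in $U$. As $U$ is balanced, there are $|U|/2$ edges of each colour, and each vertex has equal red and blue degrees. So, if $U\ne\emptyset$, the coloured edges form a $4$-cycle, two triangles sharing a vertex, or $K_5$. These give $30$, $30$ and $12$ choices for $U$ respectively, and hence the stabilizer of $U$ in $\sym6$ has order at least $24$. Now $F\setminus U$ consists of a given number of the at most six complementary pairs missing $U$, so there are at most $\binom63<24$ choices for it. If $U=\emptyset$, there are at most $\binom{10}5<6!$ choices for $F$. In both cases $F$ is not rigid.
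\end{proof}

\section{Constructions when $k\ge3$}\label{sec:con}

In this section $\tau$ is reduced, $k\ge3$ and $v\ge3$. Set $c:=m/v$ and $\mathbf 1:=(1,\ldots,1)\in X$. The \df{fibre} over $x\in\Delta_2$ is the set of the $c$ points of $X$ with $\Delta_2$-coordinate $x$. The \df{profile} of $S\subseteq X$ is the function $\Delta_2\to[0,c]$ counting the points of $S$ in each fibre.

List $X$ as $p(0),\ldots,p(m-1)$ by running through the cosets of $\langle\mathbf1\rangle$ one at a time: start each coset in the fibre over $0$ and add $\mathbf1$ repeatedly. We take $p(0)=0$. If $b_3,\ldots,b_k$ all divide $v$, we also take $p(v)=(0,1,\ldots,1)$. Extend $p$ to $\Z$ with period $m$. Then $p(y)$ lies in the fibre over $y\bmod v$. In each coordinate of $p(0),\ldots,p(N-1)$, the multiplicities of any two values differ by at most one, and they are equal when $N=n$. Let $\rho$ be the $m$-cycle $p(y)\mapsto p(y+1)$. The group $P:=\langle\rho^v\rangle$ acts regularly on each fibre.

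A \df{seed} is a rigid family $E$ such that
\begin{itemize}
\item its members have distinct profiles, each of which takes the value $1$, and
\item in each coordinate, each value occurs as often in the content of $E$ as in $p(0),\ldots,p(a|E|-1)$.
\end{itemize}

\begin{lem}\label{lem:seed}
Suppose that a family $F$ of cardinality $b$ is the disjoint union of a seed $E$ and families $A$ and $B$, where
\begin{enumerate}
\item the content of $A$ is $p(a|E|),\ldots,p(a|E|+a|A|-1)$,
\item no profile of a member of $A$ is a rearrangement of the profile of a member of $E$, and
\item $B$ is $P$-invariant and covers all points of $X$ equally often.
\end{enumerate}
Then $\tau$ is regular.
\end{lem}

\begin{proof}
In each coordinate, each value occurs as often in the content of $F$ as in $p(0),\ldots,p(n-1)$. So $F$ is balanced.

Let $u$ be a rearrangement of the profile of a member of $E$, and let $f_u(x)$ be the number of members of $F$ that have profile $u$ and contain $x$. The contribution of $A$ to $f_u$ is zero, and that of $B$ is constant on each fibre. So $u$ is the profile of some $S\in E$ if and only if $f_u$ is non-constant on some fibre. In that case, in each fibre where $u$ is neither $0$ nor $c$, the points of $S$ are those where $f_u$ is largest; in the other fibres $u$ determines $S$. Hence an element of $G$ fixing $F$ also fixes $E$. Thus $F$ is rigid, and Lemma~\ref{lem:family} applies.
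\end{proof}

We build $B$ from cyclic orbits and $A$ from consecutive intervals. This is a familiar way of making nearly regular hypergraphs; compare~\cite{FPR}.

\begin{rem}\label{rem:chain}
Let $1\le h\le N$, $0\le s<N$ and $y\in\Z$. There are $s$ distinct intervals $[y_i,y_i+h-1]$ in $\Z/N\Z$ whose union, with multiplicities, is the image of $[y,y+sh-1]$ with multiplicities, provided that $h<N$ or $s\le1$. Indeed, let $q:=N/\gcd(h,N)$ and $y_i:=y+ih+\lfloor i/q\rfloor-\lfloor s/q\rfloor$ for $0\le i<s$. The $y_i$ are distinct modulo $N$, and each complete block of $q$ intervals covers $\Z/N\Z$ uniformly.
\end{rem}

\begin{lem}\label{lem:a3}
If $a\ge3$ and $(a,v,c)\notin\{(3,4,2),(4,3,3)\}$, then $\tau$ is regular.
\end{lem}

\begin{proof}
We first choose a list of $v$ integers in $[0,c]$ with sum $a$, beginning with $1$ and containing at least three distinct values. Call $\tau$ \emph{special} if $(a,c)=(3,2)$, or if $v=3$ and $(a,c)=(5,4)$. For special types we use $1,c,0,\ldots,0$. For the other types we arrange that the second term lies in $[1,c-1]$, as follows. Recall that $a\le vc/2$.

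If $v\ge4$, write $a-1=hc+\alpha$ with $1\le\alpha\le c$. As non-zero terms, use $1,\alpha,c^h$ when $\alpha<c$, and $1,1,c-1,c^h$ when $\alpha=c$. One of them exceeds $1$, and their number is $2+\lfloor(a-1)/c\rfloor\le2+\lfloor(v-1)/2\rfloor<v$. If $v=3$, use
$$(1,a-1,0)\text{ when }a\le c,\qquad(1,2,a-3)\text{ when }c<a\le c+2,\qquad(1,a-1-c,c)\text{ when }a\ge c+3.$$
In the middle case $a\ge6$, because $(a,c)\notin\{(3,2),(4,3),(5,4)\}$.

Rearrange the list as a function $u:\Delta_2\to[0,c]$ with $u(0)=1$ whose level sets are intervals. We claim that a permutation $\sigma$ of $\Delta_2$ permuting the translates of $u$ is a rotation. If $v\ge4$, then some level set, or some union of two adjacent level sets, is an interval $U$ with $2\le|U|\le v-2$. The pairs lying in the most translates of $U$ are the pairs $\{x,x+1\}$, so $\sigma$ is a rotation or a reflection. This is also true when $v=3$. A reflection reverses the cyclic order of the values of $u$, of which there are at least three. The claim follows.

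We now construct a seed $E=\{S_0,\ldots,S_{v-1}\}$. For each $x\in[0,v-1]$, cut the sequence
$$p(x),\ p(x+v),\ \ldots,\ p(x+(a-1)v)$$
into consecutive pieces, whose lengths are the terms of our list in their original order. No piece repeats a point. Give the piece corresponding to $u(d)$ to $S_{x-d}$, with indices modulo $v$. Then $S_x$ has profile $y\mapsto u(y-x)$, and it meets the fibre over $x$ in the single point $s_x:=p(x)$. The content of $E$ is as required, so only rigidity is at issue. By the claim, if $\pi\in G$ fixes $E$, then there is $t\in\Delta_2$ with $s_x^\pi=s_{x+t}$ for all $x$. This remains true after the changes made below.

\smallskip
\noindent\textsc{Case $b_i\nmid v$ for some $i\ge3$.} The points $s_x$ and $s_{x+b_i}$ have the same $\Delta_i$-coordinate exactly when $x\in[0,v-b_i-1]$. This is a non-empty proper interval, so $t=0$.

\smallskip
\noindent\textsc{Case $b_i\mid v$ for all $i\ge3$, and $\tau$ not special.} Interchange $p(0)$ and $p(v)$ at the start of the sequence for $x=0$. The first two pieces have at most $c$ terms in total, so still no piece repeats a point. Now $s_0=(0,1,\ldots,1)$. The set of $x$ for which $s_x$ and $s_{x+1}$ have the same $\Delta_3$-coordinate is $\{0\}$ or $\{-1,0\}$, so $t=0$.

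\smallskip
\noindent\textsc{Case $b_i\mid v$ for all $i\ge3$, and $\tau$ special.} Here $(a,c)=(3,2)$ and $v=2w\ge6$, and $S_x$ consists of $s_x$ and a whole fibre. Change the $\Delta_3$-coordinates of $s_0,\ldots,s_{v-1}$ to $0^{w-1}\,1\,0\,1^{w-1}$. This preserves the multiplicity of each value. The cyclic sequence $(w-1,1,1,w-1)$ of run lengths has no rotational symmetry, so $t=0$.

\smallskip
In all cases $\pi$ fixes every $s_x$. In each coordinate these points take all values but at most one, so $\pi=1$. Thus $E$ is a seed.

Let $E^*$ be the union of the $\langle\rho\rangle$-orbits of the members of $E$. Then $|E^*|\le\frac12\binom ma$. Indeed, for $m\ge9$ we have $vm\le m^2/2\le\frac12\binom m3$. For $m=8$ we have $a=4$ and $vm=32$. For $m=6$ only six sets have a translate of $u$ as profile.

Call the sets $\{p(y),\ldots,p(y+a-1)\}$ segments. At least $b-m$ of the $a$-subsets are neither segments nor in $E^*$. Adding their $\langle\rho\rangle$-orbits one at a time, we obtain a $\rho$-invariant family $B$ with $0\le b-v-|B|<m$. Remark~\ref{rem:chain} gives a family $A$ of $b-v-|B|$ segments with the content required by Lemma~\ref{lem:seed}. The profile of a segment takes at most two values, so that lemma applies.
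\end{proof}

\begin{lem}\label{lem:a2}
If $a=2$ and $(v,k)\ne(3,3)$, then $\tau$ is regular.
\end{lem}

\begin{proof}
Set $r:=n/v\ge2$ and let $r_0\in\{2,3\}$ have the parity of $r$. If $r$ is odd, then $v$ is even. We choose an $r_0$-regular graph $\Gamma$ on $\Delta_2$ and, for each $i\ge3$, a labelling of its half-edges by $b_i$ labels whose multiplicities differ by at most one. We want the identity to be the only automorphism of $\Gamma$ that preserves each labelling up to renaming the labels. Given this, name the labels by elements of $\Delta_i$ so that the multiplicities match those of $p(0),\ldots,p(r_0v-1)$. A half-edge, with its vertex and labels, then defines a point of $X$. All labels occur, so the edges define a seed $E$.

Write $e:=b_3\le v$. Labellings not specified below are arbitrary, subject to the condition on multiplicities. The half-edges of a cycle are cyclically ordered, so a labelling of them is a cyclic word. Call a position \emph{marked} if its two neighbours carry the same label, different from its own.

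\smallskip
\noindent\textsc{Case $r_0=2$.} Let $\Gamma$ be a cycle; its automorphism group acts regularly on the half-edges. Suppose $v\ge4$, and let $s_1\ge\cdots\ge s_e\ge2$ be the multiplicities. According as $e=2$, $e=3$ or $e\ge4$, use for $i=3$ the word
$$1\,1\,2\,1^{s_1-2}\,2^{s_2-1},\qquad1\,2\,1^{s_1-1}\,2^{s_2-1}\,3^{s_3},\qquad1\,3\,1^{s_1-1}\,2^{s_2}\,3^{s_3-1}\,4^{s_4}\cdots e^{s_e}.$$
It has exactly one marked position, which is therefore fixed. If $v=3$, then $k\ge4$. For $i=3$ and $i=4$ use $111222$ or $112323$, according to $b_i$. Each word has stabilizer of order at most $2$ in $\mathrm{Aut}(\Gamma)\cong\sym3$. After rotating one of them if necessary, the two stabilizers meet trivially.

\smallskip
\noindent\textsc{Case $r_0=3$.} If $v\ge8$, let $\Gamma$ be the M\"obius ladder, label its cycle as above, and extend the labelling to the chords. If $v=6$, then $e\ne4$ because $n=6r$. Let $\Gamma$ be the triangular prism, whose automorphism group acts regularly on the half-edges of its two triangles. For $e=2,3,5,6$, label these by
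$$111212\,|\,112222,\qquad121133\,|\,122233,\qquad121133\,|\,224455,\qquad121344\,|\,235566,$$
and extend to the other half-edges. The marked positions are three consecutive ones in the first case and a single one in the others, so a position is fixed. If $v=4$, let $\Gamma=K_4$. For $x=0,1,2,3$ in turn, we list the labels of the half-edges from $x$ to $x+1,x+2,x+3$. For $e=2,3,4$, use
$$111|221|221|221,\qquad111|122|233|233,\qquad111|223|234|434.$$
Only the vertex $0$ sees a single label, so it is fixed, as is the label $1$. For $e\le3$ the other half-edges labelled $1$ distinguish the remaining vertices. For $e=4$, only the vertex $2$ sees three labels; the unrepeated label points to $0$ at the vertex $1$, but not at the vertex $3$.

\smallskip
Now write $b-|E|=v(r-r_0)/2=v(tc+s)$ with $0\le s<c$. Apply Remark~\ref{rem:chain} with $(h,N,y)=(2,c,r_0)$, and let $A$ consist of the $vs$ pairs $\{p(x+y_iv),p(x+(y_i+1)v)\}$ with $0\le x<v$. Each lies within a fibre, so $A$ is as required in Lemma~\ref{lem:seed}.

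As $\tau$ is reduced, $2tc<r\le c(m-1)/2$. This gives $2t\le(c-1)(v-1)$: for $c\ge3$ we have $(m-1)/2\le(c-1)(v-1)$, and for $c=2$ we have $2t<v-\frac12$. The graph $K_v$ decomposes into $2$-factors and at most one perfect matching. So there is a loopless $2t$-regular multigraph on $\Delta_2$ with edge multiplicities at most $c-1$. The pairs joining two given fibres form $c$ orbits under $P$, each a perfect matching between the fibres, and at most one of these orbits meets $E$. Replace the edges of the multigraph by distinct orbits missing $E$. This gives a family $B$ of cardinality $vtc$, and Lemma~\ref{lem:seed} applies.
\end{proof}

\section{Regular types when $k\ge3$}\label{sec:k3}

In this section $\tau$ is reduced and $k\ge3$. Let $D\le G$ be the group of translations by multiples of $\mathbf1$. For a family $E$, let $E^G$ be the union of the $G$-orbits of its members.

\begin{rem}\label{rem:orbits}
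Every $D$-orbit on $a$-subsets is balanced. So, if $E$ is rigid and balanced, then it remains so when we add any $D$-orbits lying outside $E^G$.
\end{rem}

\begin{lem}\label{lem:v2}
If $v=2$ and $\tau$ is not listed in Theorem~$\ref{thm:main}$, then $\tau$ is regular.
\end{lem}

\begin{proof}
Here $G$ is the group of translations of $X=(\Z/2\Z)^{k-1}$. When $b=2$, we have $3\le a\le2^{k-2}$ and Theorem~\ref{thm:MS} applies. Let $b\ge3$. As $\tau\ne(6;3,2,2)$, we have $m\ge8$. We find a rigid balanced family $E$ with $|E|\le3$ and $|E^G|\le\frac12\binom ma$.

If $a\ge3$ and $(a,m)\ne(4,8)$, then the case $b=2$ gives $E$ with $|E|=2$, and $|E^G|\le2m$. If $(a,m)=(4,8)$, let $E$ consist of $S:=\{000,100,010,001\}$, of $S+\mathbf1$, and of the set of vectors of even weight. Only the translations by $0$ and $\mathbf1$ fix $\{S,S+\mathbf1\}$, and the latter moves the third set. So $E$ is rigid, and $|E^G|=10$. If $a=2$, take the pairs
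$$\{001,101\},\qquad\{100,110\},\qquad\{010,011\},$$
repeating the last coordinate as often as needed. They have distinct differences, so a translation fixing $E$ fixes each pair and is trivial. Here $|E^G|=3m/2$.

If $a$ is odd, then $b-|E|$ is even and all $D$-orbits have length $2$. If $a$ is even, then some $D$-invariant $a$-subset lies outside $E^G$. Indeed, in the two explicit examples $E^G$ contains none of them. Otherwise $m\ge16$, and $E^G$ contains at most $m<\binom{m/2}{a/2}$ of them. In every case the $D$-orbits outside $E^G$ can be chosen to have total length $b-|E|$, and Remark~\ref{rem:orbits} applies.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ part~\eqref{m3}]
By Lemmas~\ref{lem:exceptions}, \ref{lem:a3}, \ref{lem:a2} and~\ref{lem:v2}, four cases remain. In each of them $k=3$, and we write $xy$ for $(x,y)\in X$.

\smallskip
\noindent\textsc{Case $(3b;b,4,2)$.} Here $4\mid b$ and $b\le28$. Let $E$ be the balanced family
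$$\{10,20,30\},\qquad\{00,21,31\},\qquad\{01,10,31\},\qquad\{01,11,20\}.$$
Only the first set has constant second coordinate, so an element of $G$ fixing $E$ fixes $00$. It then fixes the second set, hence $10$, and hence the third set. So $E$ is rigid. The $24$ sets containing a fibre lie outside $E^G$ and form $D$-orbits of length $4$. Apply Remark~\ref{rem:orbits}.

\smallskip
\noindent\textsc{Case $(4b;b,3,3)$.} Here $3\mid b$ and $b\le63$. Let $E$ be the balanced family
$$\{00,01,02,10\},\qquad\{10,12,20,22\},\qquad\{01,11,21,22\}.$$
These sets lie in distinct $G$-orbits, of lengths $18$, $9$ and $18$. Only the identity fixes both the first and the third, so $E$ is rigid. The other $81$ sets form $D$-orbits of length $3$. Apply Remark~\ref{rem:orbits}.

\smallskip
\noindent\textsc{Case $(12;6,3,2)$.} Take the balanced family
$$\{00,10\},\quad\{00,11\},\quad\{00,21\},\quad\{01,21\},\quad\{10,20\},\quad\{11,21\}.$$
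The only non-identity element of $G$ preserving the degrees is $(x,y)\mapsto(2-x,1-y)$. It sends $\{00,11\}$ out of the family.

\smallskip
\noindent\textsc{Case $(2b;b,3,3)$ with $b\in\{6,9,12,15,18\}$.} Let $J$ be the all-one matrix of order $3$ and
$$M:=\begin{pmatrix}3&1&0\\1&1&2\\0&2&2\end{pmatrix},\qquad M':=\begin{pmatrix}4&2&0\\2&1&3\\0&3&3\end{pmatrix}.$$
Take a graph on $X$ whose degrees are the entries of $M$, $M'$, $4J-M$, $2J+M$, $2J+M'$ respectively; it exists by the Havel--Hakimi criterion. Each matrix is symmetric with constant row sum, and no row is a rearrangement of another. So the edges form a rigid balanced family.
\end{proof}

\section{Regular types when $k=2$}\label{sec:k2}

Now $\tau=(n;b,v)$ is reduced, $X=\Z/v\Z$ and $G=\sym X$. A family is balanced when it covers all points equally often. We begin with graphs. Many asymmetric regular graphs are known, but we need one for each order and degree, so we include a proof. Let $C_w^t$ be the graph on $\Z/w\Z$ in which points at cyclic distance at most $t$ are adjacent.

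\begin{lem}\label{lem:graphs}
If $a=2$ and $\tau$ is not listed in Theorem~$\ref{thm:main}$, then $\tau$ is regular.
\end{lem}

\begin{proof}
We need an asymmetric $r$-regular graph on $v$ vertices, where $r:=n/v$. By hypothesis $3\le r\le(v-1)/2$, $v\ge10$ and $(v,r)\ne(10,3)$.

\smallskip
\noindent\textsc{Case $r=3$.} For $v=12$ use the Frucht graph. For $v\ge14$, replace the vertices $0,1,3$ of the M\"obius ladder of order $v-6$ by triangles. These are the only triangles, and no non-identity rotation or reflection fixes $\{0,1,3\}$.

\smallskip
\noindent\textsc{Case $r=2t+1\ge5$.} Here $v=2w$ with $w\ge2t+2$. Add to $C_v^t$ the perfect matching
$$\{0,w+1\},\ \{1,w\},\ \{2,w+3\},\ \{3,w+4\},\ \{4,w+2\},\qquad\{x,w+x\}\text{ for }5\le x<w.$$
In $C_v^t$, an edge of length $d$ lies in $2t-1-d$ triangles. The matching creates a triangle only when $w=2t+2$, namely $\{4,t+4,2t+4\}$. So the edges in at least $2t-2$ triangles are those of length $1$, together with $\{4,6\}$ and $\{6,8\}$ when $v=12$. They contain a unique Hamilton cycle. Hence an automorphism is a rotation or a reflection, and it fixes the only edge $\{4,w+2\}$ of length $w-2$. The reflection $x\mapsto w+6-x$ sends $\{1,w\}$ to a non-edge, so the graph is asymmetric.

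\smallskip
\noindent\textsc{Case $r=2t$.} Let $w:=v-1\ge4t$. We delete a matching of $t$ edges from $C_w^t$ and join its ends to a new vertex $\infty$. By a clique we mean a complete subgraph of order $t+1$; those of $C_w^t$ are the sets $T_i:=[i,i+t]$. Join two cliques when they share $t$ vertices.

For $t=2$, delete $\{0,2\}$ and $\{4,5\}$. The cliques form two paths, $T_1,T_2,\{2,4,\infty\}$ and $T_5,\ldots,T_{w-1}$, whose lengths differ because $w\ge9$. The only intersecting cliques from different paths are $T_1$ and $T_{w-1}$. So an automorphism fixes every clique.

For $t\ge3$, delete $\{i,i+t\}$ for $i\in I:=[1,t-1]\cup\{2t+1\}$. This destroys exactly the $T_i$ with $i\in I$. The only clique through $\infty$ is $[t+1,2t-1]\cup\{2t+1,\infty\}$. Every other vertex is in at least two cliques, since $t+1$ consecutive points include at most $t-1$ from $I$. So an automorphism fixes $\infty$. The other cliques form two paths, $T_t,\ldots,T_{2t}$ and $T_{2t+2},\ldots,T_w$, and the second is longer. Among end cliques of different paths, only $T_{2t}$ and $T_{2t+2}$ share more than one vertex. Again every clique is fixed.

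In both cases the two paths cover all vertices other than $\infty$. Each has at least $t+1$ cliques, so all but at most one of its vertices arise as the difference of two consecutive cliques. Hence all vertices are fixed.
\end{proof}

From now on $a\ge3$ and $b>v$. The \df{runs} of a subset of $X$ are its maximal intervals, and its \df{gaps} are the runs of its complement. An \df{arc} is one of the $(a-1)$-subsets $J_i:=[i+1,i+a-1]$, and $\cJ$ is the set of arcs. For $a\le z\le v-1$, let
$$S(i,z):=J_i\cup\{i+z\},\qquad O_z:=\{S(i,z):i\in X\},\qquad R:=O_a\cup\cdots\cup O_{v-1}.$$
Thus $R$ is the family of all $a$-subsets containing an arc, and $|R|=v(v-a)$. Each arc lies in two members of $O_a$ and in one member of every other $O_z$.

\begin{lem}\label{lem:half}
If $v=2a\ge8$, then $\tau$ is regular.
\end{lem}

\begin{proof}
A pair at distance $d$ lies in $a-2$ members of $O_{a+1}$ if $d=1$, in $a-d$ if $2\le d<a$, and in $2$ if $d=a$. So a permutation fixing $O_{a+1}$ preserves $C_v^2$ when $a\ge5$, and preserves the $8$-cycle of pairs at distance $3$ when $a=4$. In both cases it is a rotation or a reflection. Reflections send $O_{a+1}$ to $O_{v-1}$, so it is a rotation.

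The complements of the members of $O_{a+1}$ form $O_{v-1}$. Let $T:=S(0,a+2)$; its complement is not in $R$. Let $F$ consist of $O_{a+1}$, of $T$ and $X\setminus T$, and of $(b-v-2)/2$ further complementary pairs, none meeting $O_{a+1}\cup O_{a+2}$. This is possible because $b$ is even and $b\le\frac12\binom va\le\binom va-3v+2$. The family $F$ is balanced, and $O_{a+1}$ is the set of its members whose complement is not in $F$. So a permutation fixing $F$ is a rotation fixing $T$, and it is the identity.
\end{proof}

Assume next that $v>2a$. For a family $F$ and an $(a-1)$-subset $Y$, let $d_F(Y)$ be the number of members of $F$ containing $Y$. Our aim is to recognize the arcs from $d_F$.

\begin{lem}\label{lem:R}
Let $Y$ be an $(a-1)$-subset that is not an arc.
\begin{enumerate}
\item If $a=3$, then $d_R(Y)\le4$. Moreover, $d_{O_z}(\{x,x+e\})$ is the number of terms of $\pm(z-2),\pm(z-1)$ congruent to $e$ modulo $v$, whenever $e\not\equiv0,\pm1$.
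\item If $a\ge4$, then $d_R(Y)\le2$. Two members of $R\setminus O_{v-1}$ containing $Y$ have the form $S(i,z)$ and $S(i+1,z-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Y\cup\{x\}\in R$ exactly when the runs of $Y$ adjacent to $x$ have total length at least $a-2$. Each run is adjacent to two points, so $(a-2)d_R(Y)\le2(a-1)$. If $a=4$ and $d_R(Y)=3$, then each of these totals is $0$ or $2$. As $Y$ has a run of length $1$, all runs and gaps would then have length $1$, giving $v=6$. This proves the bounds. The formula for $a=3$ follows from $S(0,z)=\{1,2,z\}$.

Let $a\ge4$ and $d_R(Y)=2$. By the same criterion, either $Y$ has two runs, of lengths $a-2$ and $1$, or it has three runs, of lengths $1,a-3,1$, with gaps of length $1$ on both sides of the middle one. In the second case one of the two members lies in $O_{v-1}$. In the first case they arise by extending the long run at either end, which gives the stated form.
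\end{proof}

Let $g:=\gcd(a,v)$ and $q:=v/g\ge3$. The number $b$, and the cardinality of every balanced family, is a multiple of $q$. For $1\le j\le g$, let
$$I_j:=\{i\in X:i\bmod g\in[0,j-1]\},\qquad L_j^0:=\{S(i,2a):i\in I_j\}.$$
The family $L_j^0$ is balanced, because $S(0,2a)$ meets each residue class modulo $g$ in $a/g$ points. Exchanging the points $1$ and $a$ between two of its members gives the balanced family
$$L_j:=\bigl(L_j^0\setminus\{S(0,2a),S(-a,2a)\}\bigr)\cup\{S(1,2a-1),S(-a,a+1)\},$$
of cardinality $jq$. Writing $\chi$ for indicator functions, we have
\begin{equation}\label{eq:L}
d_{L_j}(J_i)=\chi_{I_j}(i)-\chi_{\{0\}}(i)+\chi_{\{1\}}(i).
\end{equation}
When $a=3$, the effect of the exchange on pairs that are not arcs is to
\begin{equation}\label{eq:three}
\text{raise $d$ by one on }\{-1,1\},\{-2,1\},\{3,6\}\quad\text{and lower it by one on }\{1,6\},\{-2,3\},\{-1,3\}.
\end{equation}

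\begin{lem}\label{lem:arcs}
Let $F$ be obtained from a rotation-invariant family by adding or removing $L_j$. If $\pi\in G$ fixes $F$ and $\cJ$, then $\pi=1$.
\end{lem}

\begin{proof}
Since $|J_i\cap J_{i'}|=a-2$ only when $i'=i\pm1$, the permutation $\pi$ acts on the indices as a rotation or a reflection. So it permutes the residue classes modulo $g$, and it preserves the function~\eqref{eq:L}. Each class has $q\ge3$ elements, and $q\ge7$ if $g=1$. So on each class this function takes one value at a majority of indices. It is below that value only at $0$, and above it only at $1$. Hence $\pi$ fixes $J_0$ and $J_1$, then every arc, and then every point.
\end{proof}

\begin{rem}\label{rem:one}
Suppose that a collection $\cH$ of $(a-1)$-subsets differs from a rotation-invariant collection in exactly one set $Y$. The number of members of $\cH$ through a point takes one value on $Y$ and another outside $Y$. So every permutation fixing $\cH$ fixes $Y$. In particular, a family $F$ as in Lemma~\ref{lem:arcs} is rigid if, for some $t$, the collection
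$$\cH_t:=\{Y:d_F(Y)\ge t\}$$
differs from $\cJ$ in at most one set.
\end{rem}

\begin{lem}\label{lem:sparse}
If $v>2a$ and $b<v(v-a)$, then $\tau$ is regular.
\end{lem}

\begin{proof}
In each case we give a balanced family $F$ of cardinality $b$. We estimate $d_F$ by Lemma~\ref{lem:R}, \eqref{eq:L} and~\eqref{eq:three}, and we apply Remark~\ref{rem:one}.

\smallskip
\noindent\textsc{Case $b=v+jq$ with $1\le j<g$.} Here $g\ge2$, so $v\ge2a+2$. Let $F:=O_a\cup L_j$. Then $\cJ\subseteq\cH_2$. If $a\ge4$, the only two members of $F$ of the form $S(i,z)$, $S(i+1,z-1)$ are $S(-a,a+1)$ and $S(1-a,a)$. So $|\cH_2\setminus\cJ|=1$.

Let $a=3$, so that $3\mid v$. If $v\ge12$, then $\pm2,\pm3,\pm4,\pm5$ are distinct and $\cH_2\setminus\cJ=\{\{-1,1\}\}$. The same holds for $v=9$ and $j=1$, since $L_1^0$ is then a partition. For $v=9$ and $j=2$ we have $L_2=\{236,450,781,237,561,804\}$. So $\cH_2$ is the cycle $\cJ$ with the chords $\{8,1\}$ and $\{0,4\}$. Its only Hamilton cycle is $\cJ$, and Lemma~\ref{lem:arcs} applies directly.

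\smallskip
\noindent\textsc{Case $b=2v$.} Let $F:=O_a\cup L_g$. We claim that $\cH_3=\cJ\setminus\{J_0\}$. This is clear for $a\ge4$. For $a=3$, no residue occurs more than twice among $\pm2,\pm4,\pm5$. The residue $3$ occurs at most once. So does $2$, unless $v=7$, and then $\{-1,1\}=\{1,6\}$ in~\eqref{eq:three}. The claim follows.

\smallskip
\noindent\textsc{Case $b=2v+jq$ with $1\le j<g$.} Again $v\ge2a+2$. Let $F:=O_a\cup O_{v-1}\cup L_j$. If $a\ge4$, then $\cH_3=\cJ$. If $a=3$, then $v\ge9$; no residue occurs more than twice among $\pm2,\pm2,\pm3,\pm4,\pm5$, and $3$ occurs once. So $\cH_3=\cJ\cup\{\{-1,1\}\}$.

\smallskip
\noindent\textsc{Case $b\ge3v$.} Write $b=tv-jq$ with $4\le t\le v-a$ and $1\le j\le g$. Take the union of $t$ of the $O_z$, including those with $z\in\{a,a+1,2a-1,2a\}$, and remove $L_j$ to obtain $F$. Every arc except possibly $J_1$ is in $\cH_t$. By Lemma~\ref{lem:R}, no other set is, unless $a=3$ and $t=4$. In that case $v\ge8$, as $\tau$ is reduced. Among $\pm2,\pm2,\pm3,\pm3,\pm4,\pm4,\pm5$, no residue occurs more than three times, except that $4$ occurs four times when $v=8$. But then $L_j^0=O_6$, and by~\eqref{eq:three} each pair at distance $4$ lies in a member of $L_j$. So again $\cH_t\subseteq\cJ$.
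\end{proof}

For larger $b$ we cannot control all values of $d_F$. It is enough to control them close to the arcs. Call two $(a-1)$-subsets \df{adjacent} if they share $a-2$ points. Call an $(a-1)$-subset \df{near} if it is not an arc but is adjacent to one.

\begin{lem}\label{lem:W}
Suppose that $v>2a$ and $v(v-a)\le\frac12\binom va$. There is a rotation-invariant family $W$, disjoint from $R$, with $|W|<\frac12\binom va$ and with $d_W(Y)\ge2$ for every near set $Y$.
\end{lem}

\begin{proof}
The hypothesis forces $v\ge12$ when $a=3$, so $v-a\ge5$ in all cases. For $2\le y\le a-1$, let $K_y:=J_0\setminus\{y\}$. Let $Z_y:=[a,v]$ if $y<a-1$, and $Z_{a-1}:=[a,v-1]$. Every near set is a rotation of some $K_y\cup\{x\}$ with $x\in Z_y$. As $|Z_y|\ge5$, there is a cycle through all points of $Z_y$ that never joins consecutive integers. For each of its edges $xx'$, the set $K_y\cup\{x,x'\}$ contains no arc. Let $W$ consist of all rotations of these sets. Then
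$$|W|\le v\bigl((a-2)(v-a+1)-1\bigr).$$
This is less than $\frac12\binom va$ whenever $v\ge12$. For $a=3$ and $a=4$, the required inequalities are $12(v-3)<(v-1)(v-2)$ and $48(2v-7)<(v-1)(v-2)(v-3)$. For $a\ge5$, use
$$(a-2)(v-a+1)\le\frac{(v-1)^2}4\le\frac1{2v}\binom v5.$$
For $(v,a)=(11,5)$ the inequality reads $220<231$.

It remains to treat $a=4$ and $v\in\{9,10,11\}$. Here we take instead the $v\binom{v-5}2$ sets with exactly three runs. A triple with three runs lies in at least two of them, obtained by adding either end of a longest gap. A triple with two runs lies in at least $v-7\ge2$ of them. For $v=9$ and $v=10$ this suffices, since $54<63$ and $100<105$. For $v=11$ we discard the rotations of $\{0,1,4,7\}$, leaving $154<165$ sets. The four triples in $\{0,1,4,7\}$ lie in different orbits under rotation, and each lies in at least four sets with three runs. So they are still covered at least twice.
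\end{proof}

\begin{lem}\label{lem:dense}
If $v>2a$ and $b\ge v(v-a)$, then $\tau$ is regular.
\end{lem}

\begin{proof}
Let $W$ be as in Lemma~\ref{lem:W}. More than $b$ of the $a$-subsets lie outside $W$. Starting from $R$, add rotation orbits outside $W$ until the cardinality first exceeds $b$. We obtain a rotation-invariant family $F_0$ of cardinality $b+jq$, where $1\le j\le g$. Let $F:=F_0\setminus L_j$, a balanced family of cardinality $b$, and let $\pi\in G$ fix $F$.

Consider $\cH:=\cH_{v-a}$, as a graph under adjacency. An $(a-1)$-subset lies in $v-a+1$ subsets of cardinality $a$; call it \emph{full} if they are all in $F$. Since $F$ misses $W$, no near set is in $\cH$. Every $(a-1)$-subset of a member of $L_j$ is an arc or is near, so $d_F=d_{F_0}$ on all other sets. Hence $\cH\setminus\cJ$ and the collection of its full members are rotation-invariant. Finally, $d_F(J_i)=v-a+1-d_{L_j}(J_i)$.

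We claim that $\pi$ fixes $J_1$. If $1\in I_j$, then~\eqref{eq:L} shows that $J_1$ is the only arc outside $\cH$, and Remark~\ref{rem:one} applies. Otherwise $j=1<g$. Then $\cJ$ is a component of $\cH$ and is a cycle. Its non-full members are $J_1$ and the $J_i$ with $i$ a non-zero multiple of $g$. Let $\cH'$ consist of the non-full members of $\cH$ for which all members at distance exactly $g$ in $\cH$ are full. Then $\pi$ fixes $\cH'$, and $\cH'\setminus\cJ$ is rotation-invariant. As $q\ge3$, we have $\cH'\cap\cJ=\{J_1\}$. Remark~\ref{rem:one} again gives the claim.

So $\pi$ fixes the component of $J_1$ in $\cH\cup\{J_1\}$, which is $\cJ$. By Lemma~\ref{lem:arcs}, $\pi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ part~\eqref{m4}]
By Lemma~\ref{lem:exceptions} we may assume that $\tau$ is not listed. If $a=2$, use Lemma~\ref{lem:graphs}. If $a\ge3$ and $b=v$, use Theorem~\ref{thm:MS}. All reduced types with $(v,a)=(6,3)$ are listed. So the remaining types are covered by Lemma~\ref{lem:half} when $v=2a$, and by Lemmas~\ref{lem:sparse} and~\ref{lem:dense} when $v>2a$.
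\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Anagnostopoulou-Merkouri, T.~C.~Burness, On the regularity number of a finite group and other base-related invariants, arXiv:2405.15300.

\bibitem{BI} G.~Baron, W.~Imrich, Asymmetrische regul\"are Graphen, \textit{Acta Math. Acad. Sci. Hungar.} \textbf{20} (1969), 135--142.

\bibitem{BCN} C.~Benbenishty, J.~A.~Cohen, A.~C.~Niemeyer, The minimum length of a base for the symmetric group acting on partitions, \textit{European J. Combin.} \textbf{28} (2007), 1575--1581.

\bibitem{BoW} D.~Bohnert, C.~Winter, A note on asymmetric hypergraphs, \textit{Graphs Combin.} \textbf{40} (2024), Paper 128.

\bibitem{BGL} T.~C.~Burness, M.~Garonzi, A.~Lucchini, Finite groups, minimal bases and the intersection number, arXiv:2009.10137.

\bibitem{BGS} T.~C.~Burness, R.~M.~Guralnick, J.~Saxl, On base sizes for symmetric groups, \textit{Bull. Lond. Math. Soc.} \textbf{43} (2011), 386--391.

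\bibitem{BW} T.~C.~Burness, L.~Wang, On the regularity of irreducible subgroups of finite classical groups, arXiv:2607.03307.

\bibitem{dVRD} C.~del Valle, C.~M.~Roney-Dougal, The base size of the symmetric group acting on subsets, arXiv:2308.04360.

\bibitem{FI} M.~J.~Fisher, G.~Isaak, Distinguishing colorings of Cartesian products of complete graphs, \textit{Discrete Math.} \textbf{308} (2008), 2240--2246.

\bibitem{FPR} A.~Frosini, C.~Picouleau, S.~Rinaldi, Characterization of the degree sequences of (quasi) regular uniform hypergraphs, arXiv:1309.7832.

\bibitem{Frucht} R.~Frucht, Graphs of degree three with a given abstract group, \textit{Canad. J. Math.} \textbf{1} (1949), 365--378.

\bibitem{James} J.~P.~James, Partition actions of symmetric groups and regular bipartite graphs, \textit{Bull. London Math. Soc.} \textbf{38} (2006), 224--232.

\bibitem{MeS} G.~Mecenero, P.~Spiga, A formula for the base size of the symmetric group in its action on subsets, arXiv:2308.02337.

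\bibitem{MS} J.~Morris, P.~Spiga, On the base size of the symmetric and the alternating group acting on partitions, arXiv:2102.10428.

\bibitem{RW} R.~C.~Read, R.~J.~Wilson, \textit{An Atlas of Graphs}, Oxford University Press, 1998.

\bibitem{SK} M.~Sato, T.~Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, \textit{Nagoya Math. J.} \textbf{65} (1977), 1--155.

\end{thebibliography}

\end{document}
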